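\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\H}{\mathbb H}
\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\G}{\mathcal G}
\newcommand{\bs}{\backslash}
\newcommand{\eps}{\varepsilon}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ur}{\mathrm{ur}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\begin{document}

\title[A short proof of Saha's sup-norm bound]{A short proof of Saha's hybrid sup-norm bound for Maass newforms}
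\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Saha proved that an $L^2$-normalized Hecke--Maass cuspidal newform $f$ of any level $N$ and any character satisfies $\|f\|_\infty \ll_\eps N_0^{1/6+\eps}N_1^{1/3+\eps}M_1^{1/2}\lambda^{5/24+\eps}$. Here $\lambda$ is the Laplace eigenvalue, $N_0^2$ is the largest square dividing $N$, $N_1=N/N_0$, and $N_1M_1$ is the least common multiple of $N_1$ and the conductor of the character.

We give a short proof of this theorem in full generality. We bound $|f|^2$ by a mean square over a compact group before doing any analysis. The only facts about ramified local representations that are then needed are Casselman's count of oldforms and the unitarity of the Kirillov model. The explicit study of $p$-adic Whittaker newforms and matrix coefficients, on which the original proof rests, is avoided.
\end{abstract}

\maketitle

\section{Introduction}

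\subsection{The main result}
Consider a cuspidal Hecke--Maass newform $f$ of weight $0$ and level $N$, with Laplace eigenvalue $\lambda$ and with character $\chi$ of conductor $M$. Scale it to have $L^2$-norm $1$ for the hyperbolic probability measure on $\Gamma_0(N)\bs\H$. Write $N=N_0^2q$ with $q$ squarefree, and put
\[
N_1=N_0q,\qquad M_1=M/\gcd(M,N_1).
\]
The aim of this paper is a simpler proof of the following theorem of Saha \cite[Theorem 3.2]{Saha}.

\begin{theorem*}[Theorem \ref{t:main}] For every $\eps>0$,
\[
\|f\|_\infty\ll_\eps N_0^{1/6+\eps}N_1^{1/3+\eps}M_1^{1/2}\lambda^{5/24+\eps}.
\]
\end{theorem*}

The proof separates the bound into two independent factors. Let $\phi$ be the adelic form attached to $f(z/N_0)$, let $K\subset\prod_{p|N}\GL_2(\Z_p)$ be the Hecke congruence subgroup of the \emph{squarefree} level $q$, and let $T\asymp\lambda^{1/2}$. Up to factors $(NT)^\eps$, we show that
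\begin{equation}\label{e:two}
|\phi(g)|^2\ll N_0M_1\int_K|\phi(gk)|^2\,dk,
\qquad
\int_K|\phi(gk)|^2\,dk\ll q^{2/3}T^{5/6}.
\end{equation}
The first inequality is a dimension count, and it is the only place where $N_0$ and $M_1$ occur. The second does not use that $\phi$ is a translate of the newform. Its proof is no harder for general $N$ than for squarefree $N$.

No result of \cite{Saha} is used. Beyond basic theory we quote two local facts (Section \ref{s:localprelim}) and three standard estimates, for the first Fourier coefficient, the Hecke eigenvalues and the $K$-Bessel function (Section \ref{s:whittaker}). These three estimates are also inputs to \cite{Saha}. The matrix count, which \cite{Saha} imports from \cite{Templier}, is proved here.

\subsection{Organization of this paper}
In the rest of the introduction we compare the argument with earlier ones and say where its ingredients come from. Section \ref{s:local} contains the two local statements that we need. Section \ref{s:global} proves the mean square bound and the theorem.

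\subsection{From squarefree to powerful levels}
For $N=1$ the theorem is due to Iwaniec and Sarnak \cite{IS}. Like later authors, we follow their plan of using the Fourier expansion high in the cusp and amplification elsewhere. The first saving in the level was obtained by Blomer and Holowinsky \cite{BH}. The squarefree case of the theorem was proved by Templier \cite{Templier}, building on his work with Harcos \cite{HT2,HT3}.

For powerful levels, Marshall \cite{Marshall} saw that one should translate the newform so that it generates a small representation of a maximal compact subgroup, and that the dimension of this representation controls the sup-norm on compact sets. His idea underlies \cite{Saha}, and it is the source of the first inequality in \eqref{e:two}. Assing \cite{Assing1} extended Saha's theorem to number fields, relying on the local results of \cite{Saha}. Better exponents in the level are now known in several special situations: for squarefree level \cite{KNS}, for highly ramified character \cite{Comtat}, and for level $p^{4n}$ with $p$ a fixed odd prime, trivial character and large $\lambda$ \cite{AT}. We do not recover those improvements.

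In \cite[\S\S2.6--2.8]{Saha} the dimension is bounded by using induced models for non-supercuspidal representations, and by integrating an explicit formula for the matrix coefficient for supercuspidal ones. We instead split the representation under the diagonal torus, and note that each piece consists of oldforms in a twist. This device appears in Miyauchi and Yamauchi's computation \cite{MY} of the vectors fixed by a principal congruence subgroup. Since we need only an upper bound, the conductors of the twists are irrelevant, and there are no cases to distinguish.

\subsection{Fourier expansions and mean squares}
The Fourier bound in \cite{Saha} is pointwise. It requires the support and the average decay of the local Whittaker newform on certain double cosets. These are obtained in \cite[\S\S2.2--2.5]{Saha} from the local functional equation, the classification of representations, and Tunnell's theorem on conductors of twists.

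Our main observation is that averaging over $K$ first makes all of this unnecessary. The unipotent elements of $K$ make frequencies in different classes modulo $1$ orthogonal. Thus only frequencies that differ by an integer interact, as they do at level one. The diagonal elements of $K$ turn the remaining sum of local Whittaker values into the norm of the Kirillov model, which is the same for all unit vectors.

Mean squares over a $K$-type were studied for their own sake by Blomer, Harcos, Maga and Mili\'cevi\'c \cite{BHMM2} at a complex place, and by Assing \cite{Assing2} at a prime $p>3$. The latter paper is the closest to our point of view. It treats twist-minimal representations, obtains a saving in the dimension but not in $\lambda$, and computes the local Whittaker averages case by case.

\subsection{Amplification}
In \cite{Marshall,Saha} the ramified test function is a truncated matrix coefficient, whose eigenvalue must be estimated. To bound a mean square one can simply take the function $k\mapsto\overline{\phi(gk)}$ itself. The rest of our amplification argument is a compact arrangement of known ideas. We use a pre-trace inequality in place of the spectral expansion, as in \cite{BHMM1}. The amplifier is that of \cite{IS}, with primes and their squares kept apart as in \cite{BHM}. The Atkin--Lehner reduction and the method of counting matrices are those of \cite{HT2,HT3,Templier}; see also \cite{KNS} for the reduction.

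\subsection{Notations}
We write $\lambda=\frac14+t^2$ and $T=1+|t|$. Selberg's bound $\lambda\ge3/16$ gives $T\asymp\lambda^{1/2}$. We put
\[
Q=N_0M_1,\qquad\text{so that}\qquad Qq=\operatorname{lcm}(N_1,M)\ \text{ divides }N.
\]
Let $G=\GL_2$, $a(y)=\mat y001$ and $n(x)=\mat1x01$. The entries of a matrix are called $a,b,c,d$ in the usual order. For $z=x+iy\in\H$ let $g_z=n(x)a(y)\in G(\R)$. A superscript $+$ means positive determinant, $\dist$ is the hyperbolic distance, $\tau$ is the divisor function, and $e(x)=e^{2\pi ix}$. Implied constants depend at most on $\eps$, whose value may vary between occurrences.

\section{Local calculations}\label{s:local}

\subsection{Preliminaries}\label{s:localprelim}
We treat all primes dividing $N$ together. Put $\Q_N=\prod_{p|N}\Q_p$ and $\Z_N=\prod_{p|N}\Z_p$. If $\Sigma\subset\Q^\times$ is the group generated by these primes, then $\Q_N^\times=\bigsqcup_{s\in\Sigma}s\Z_N^\times$. We give $\Z_N^\times$ volume $1$.

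For an integer $D\in\Sigma$, let $K_0(D)$, $K_1(D)$ and $K(D)$ be the subgroups of $G(\Z_N)$ whose elements are congruent modulo $D$ to $\mat**0*$, $\mat**01$ and $\mat1001$ respectively. Set
\[
K=K_0(q)=\mathcal O^\times,\qquad \mathcal O=\begin{bmatrix}\Z_N&\Z_N\\ q\Z_N&\Z_N\end{bmatrix},
\]
and let $dk$ be the Haar probability measure on $K$.

Let $\sigma=\bigotimes_{p|N}\sigma_p$ be an irreducible admissible generic unitary representation of $G(\Q_N)$. Its Whittaker model is taken with respect to the standard character $\psi$ of $\Q_N$, which has conductor $\Z_N$. We use two classical facts, each obtained by taking a product over $p|N$.
\begin{enumerate}
\item[(L1)] (Casselman \cite{Casselman}.) The $K_1(D)$-fixed vectors of $\sigma$ form a space of dimension at most $\tau(D)$. Indeed, if $\sigma_p$ has conductor $p^c$, its space of $K_1(p^n)$-fixed vectors has dimension $\max(0,n-c+1)\le n+1$.
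\item[(L2)] (Unitarity of the Kirillov model; see \cite{Godement} or \cite{Bernstein}.) The integral $\|W\|^2=\int_{\Q_N^\times}|W(a(u))|^2\,d^\times u$ converges for every $W$ in the Whittaker model of $\sigma$, and it is invariant under right translation of $W$ by $G(\Q_N)$.
\end{enumerate}

\subsection{The average size of a Whittaker function}

\begin{lemma}\label{l:kirillov}
For every $W$ in the Whittaker model of $\sigma$ and every $m\in\Z_N^\times$,
\[
\sum_{s\in\Sigma}\int_K|W(a(ms)k)|^2\,dk=\|W\|^2.
\]
\end{lemma}

\begin{proof}
Replace $k$ by $a(u)k$ and integrate over $u\in\Z_N^\times$. The left side becomes $\int_K\int_{\Q_N^\times}|W(a(u)k)|^2\,d^\times u\,dk$. By (L2), the inner integral equals $\|W\|^2$.
\end{proof}

\subsection{From values to mean squares}
Suppose that $v_0\in\sigma$ satisfies $\sigma(k)v_0=\overline\chi(d)v_0$ for $k\in K_0(N)$, and put $v=\sigma(a(N_0))v_0$. Conjugating by $a(N_0)$, we find
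\begin{equation}\label{e:balanced}
\sigma(k)v=\overline\chi(d)v\qquad\text{for all }k\in G(\Z_N)\text{ with }N_0\mid b,\ N_1\mid c.
\end{equation}

\begin{proposition}\label{p:local}
For every linear functional $\Lambda$ on $\sigma$,
\[
|\Lambda(v)|^2\le Q\,\tau(Q^2q)\int_K|\Lambda(\sigma(k)v)|^2\,dk.
\]
\end{proposition}

\begin{proof}
Let $V$ be the span of $\sigma(K)v$. We first show that $\dim V\le Q\,\tau(Q^2q)$.

The group $H=K\cap(1+Q\mathcal O)$ is normal in $K$. By \eqref{e:balanced}, it acts on $v$ through the character $\overline\chi(d)$. The lower right entry modulo $q$ is a ring homomorphism $\mathcal O\to\Z/q\Z$. Hence conjugation by $K$ does not change the lower right entry of an element of $H$ modulo $Qq$. Since $M\mid Qq$, the group $H$ acts through $\overline\chi(d)$ on all of $V$.

In particular, $a(u)$ acts trivially on $V$ for units $u\equiv1\pmod Q$. So $V=\bigoplus_\mu V_\mu$, where $\mu$ runs over the characters of $(\Z/Q\Z)^\times$ and $a(u)$ acts on $V_\mu$ by $\mu(u)$. Now let $k\in a(Q)K_1(Q^2q)a(Q)^{-1}$. Then $Q\mid b$, $Qq\mid c$ and $d\equiv1\pmod{Qq}$. It follows that $a(\det k)^{-1}k$ lies in $H$ and acts trivially on $V$, so $k$ acts on $V_\mu$ by $\mu(\det k)$. Extend $\mu$ to a unitary character of $\Q_N^\times$. We have shown that, inside the twist $\sigma\otimes\mu^{-1}$, the space $V_\mu$ is fixed by a conjugate of $K_1(Q^2q)$. Applying (L1) to this twist gives $\dim V_\mu\le\tau(Q^2q)$, and the bound for $\dim V$ follows.

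As $\Lambda$ varies, the functions $k\mapsto\Lambda(\sigma(k)v)$ form a subspace $\mathcal E\subset L^2(K)$ of dimension at most $\dim V$, stable under left translation. Let $(E_i)$ be an orthonormal basis of $\mathcal E$. The function $\sum_i|E_i(k)|^2$ does not depend on the basis, so it is left invariant and hence constant. Integration shows that the constant is $\dim\mathcal E$. By Cauchy--Schwarz, $|E(1)|^2\le\dim\mathcal E\int_K|E(k)|^2\,dk$ for every $E\in\mathcal E$.
\end{proof}

\section{Sup-norms of global newforms}\label{s:global}

\subsection{Statement of results}\label{s:statement}
Let $\phi_f$ be the adelic lift of $f$, and let $\pi=\bigotimes\pi_v$ be the cuspidal representation that it generates. Thus $\phi_f(g_z)=f(z)$, and $K_0(N)$ acts on $\phi_f$ through $\overline\chi(d)$. We regard the forms in $\pi$ as functions on $\Gamma\bs\G$, where
\[
\G=(G(\R)^+/\R_{>0})\times G(\A_{\mathrm f}),\qquad\Gamma=G(\Q)^+.
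\]
Their norms are taken for the invariant probability measure, so $\|\phi_f\|_2=1$.

Let $\V$ be the space of forms in $\pi$ that are fixed by $\SO(2)$ and by $G(\Z_p)$ for all $p\nmid N$. As a representation of $G(\Q_N)$ it is $\bigotimes_{p|N}\pi_p$, so Section \ref{s:local} applies to it. For $\phi\in\V$ and $z\in\H$, put
\[
S_\phi(z)=\int_K|\phi(g_zk)|^2\,dk.
\]

\begin{theorem}\label{t:mean}
If $\phi\in\V$ is a unit vector fixed by $K(N)$, then $S_\phi(z)\ll(NT)^\eps q^{2/3}T^{5/6}$ for all $z\in\H$.
\end{theorem}

Saha's theorem follows at once.

\begin{theorem}\label{t:main}
We have $\|f\|_\infty\ll N_0^{1/6+\eps}N_1^{1/3+\eps}M_1^{1/2}\lambda^{5/24+\eps}$.
\end{theorem}

\begin{proof}
Let $\phi$ be the translate of $\phi_f$ by $a(N_0)\in G(\Q_N)$. It is a unit vector, it is fixed by $K(N)$ by \eqref{e:balanced}, and $\phi(g_z)=f(z/N_0)$. Apply Proposition \ref{p:local} with $\Lambda$ the evaluation at $g_z$, and then Theorem \ref{t:mean}. This gives
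\[
|f(z/N_0)|^2\ll N^\eps Q\,S_\phi(z)\ll(NT)^\eps N_0M_1q^{2/3}T^{5/6}.
\]
Finally, $N_0q^{2/3}=N_0^{1/3}N_1^{2/3}$ and $T\asymp\lambda^{1/2}$.
\end{proof}

The rest of the paper proves Theorem \ref{t:mean}.

\subsection{Atkin--Lehner operators and reduced points}
Call $z=x+iy\in\H$ \emph{reduced} if
\begin{equation}\label{e:reduced}
|cz+d|^2\ge\gcd(c,q)/q\qquad\text{for all }(c,d)\in\Z^2\smallsetminus\{(0,0)\}.
\end{equation}
The lattice $\Z z+\Z$ has covolume $y$, so Minkowski's theorem gives $y\gg1/q$ for reduced $z$.

\begin{lemma}\label{l:reduce}
Let $\phi$ be as in Theorem \ref{t:mean} and let $z_0\in\H$. Then $S_\phi(z_0)=S_{\phi'}(z)$ for some reduced $z$ and some unit vector $\phi'\in\V$ fixed by $K(N^2)$.
\end{lemma}

\begin{proof}
Recall the Atkin--Lehner matrices of level $q$ \cite{AL}:
\[
w=\begin{bmatrix}ra&b\\ rc&rd\end{bmatrix},\qquad a,b,c,d\in\Z,\quad r\mid q,\quad q\mid rc,\quad \det w=r>0.
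\]
They form a group modulo scalars, they normalize $K$, and they lie in $G(\Z_p)$ for $p\nmid N$. Since $\Im(wz_0)=\Im(z_0)/(r|cz_0+d|^2)$, the orbit of $z_0$ contains a point $z$ of maximal imaginary part.

Given coprime $c,d$, put $r=q/\gcd(c,q)$. As $q$ is squarefree, $\gcd(c,rd)=1$, so there is an Atkin--Lehner matrix with these values of $r,c,d$. Maximality gives $r|cz+d|^2\ge1$. This is \eqref{e:reduced} for coprime pairs, and the general case follows by scaling.

Write $z=ww_0$ with $w_0=z_0$, and let $\phi'$ be the translate of $\phi$ by $w\in G(\Q_N)$. Left $\Gamma$-invariance gives $\phi(g_{z_0}k)=\phi'(g_z\,wkw^{-1})$ for $k\in K$, so $S_\phi(z_0)=S_{\phi'}(z)$. As $w$ and $Nw^{-1}$ are integral, $w^{-1}K(N^2)w\subset K(N)$. Hence $K(N^2)$ fixes $\phi'$.
\end{proof}

\subsection{The proof modulo two bounds}
From now on $z=x+iy$ is reduced, $\phi\in\V$ is a unit vector fixed by $K(N^2)$, and $S=S_\phi(z)$. We shall prove the following two estimates.

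\begin{proposition}\label{p:fourier}
We have $S\ll(NT)^\eps(T^{1/3}+T/y)$.
\end{proposition}

\begin{proposition}\label{p:amp}
We have $S\ll(NT)^\eps(q^{2/3}T^{5/6}+qT^{1/2}y)$.
\end{proposition}

Since $\min(T/y,\,qT^{1/2}y)\le q^{1/2}T^{3/4}$, these two bounds and Lemma \ref{l:reduce} imply Theorem \ref{t:mean}.

\subsection{The bound from the Whittaker expansion}\label{s:whittaker}
Write the Fourier expansion of $f$ as
\[
f(z)=\rho\sum_{n\ne0}\frac{\lambda_f(n)}{|n|^{1/2}}B(ny)e(nx),\qquad B(u)=e^{\pi|t|/2}|u|^{1/2}K_{it}(2\pi|u|),
\]
where the $\lambda_f(n)=\pm\lambda_f(-n)$ are the Hecke eigenvalues. We quote three standard estimates.
\begin{enumerate}
\item[(G1)] $\rho\ll(NT)^\eps$ (Hoffstein and Lockhart \cite{HL}).
\item[(G2)] $\sum_{1\le n\le X}|\lambda_f(n)|^2\ll X(NTX)^\eps$ for $X\ge1$ (Iwaniec's Rankin--Selberg bound; see \cite[Proposition 19.6]{DFI} and \cite{HM}).
\item[(G3)] $e^{\pi t/2}K_{it}(v)\ll\min(t^{-1/3},|t^2-v^2|^{-1/4})$ for $t\ge1$ and $v>0$ (from the uniform asymptotics of \cite{Balogh}; compare \cite[(3.1)]{Templier}).
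\end{enumerate}

\begin{lemma}\label{l:bessel}
For $0<\eps<1$ and every coset $\alpha\in\R/\Z$,
\[
\sum_{0\ne\xi\in\alpha}|\xi|^\eps|B(\xi y)|^2\ll(T/y)^\eps(T^{1/3}+T/y).
\]
\end{lemma}

\begin{proof}
With $u=2\pi|\xi|y/T$, we have
\[
u^\eps|B(\xi y)|^2\ll F(u):=(T^{-2/3}+|1-u|)^{-1/2}e^{-u}.
\]
If $|t|\ge1$ and $u\le4$, this follows from (G3). Otherwise the trivial bound $|K_{it}(v)|\le K_{1/2}(v)\ll v^{-1/2}e^{-v}$ gives $|B(\xi y)|^2\ll e^{\pi|t|-2Tu}\ll e^{-2u}$, which suffices. The function $F$ is at most $T^{1/3}$, has integral $O(1)$ over $(0,\infty)$, and has at most three intervals of monotonicity. The points $u$ lie in two progressions of difference $2\pi y/T$. Comparing the sum with the integral proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:fourier}]
Let $\phi\mapsto W_\phi$ be the isomorphism of $\V$ onto its Whittaker model with $W_{\phi_f}(1)=1$. For $s\in\Sigma$ and $u\in\Z_N^\times$, the value $W_{\phi_f}(a(su))$ is $\lambda_f(s)s^{-1/2}$ if $s\in\Z$, and $0$ otherwise. By newform theory, $|\lambda_f(s)|\le1$ for such integers $s$. An invariant norm on $\V$ is unique up to scaling, so (L2) gives
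\begin{equation}\label{e:norm}
\|W_\phi\|^2=\|W_{\phi_f}\|^2\le\prod_{p|N}(1-p^{-1})^{-1}\ll N^\eps.
\end{equation}

Each nonzero $\xi\in\Z[1/N]$ is uniquely $\xi=ms$, with $s\in\Sigma$ and $m$ a nonzero integer prime to $N$. In this notation, the Whittaker expansion of $\phi$ reads
\[
\phi(g_zk)=\sum_\xi c_\xi(k)B(\xi y)e(\xi x),\qquad c_\xi(k)=\rho\,\frac{\lambda_f(m)}{|m|^{1/2}}\,W_\phi(a(\xi)k)\qquad(k\in K).
\]
For $b\in\Z_N$ we have $c_\xi(n(b)k)=\psi(\xi b)c_\xi(k)$. This has two consequences. First, since $\phi$ is fixed by the normal subgroup $K(N^2)$ of $K$, the function $c_\xi$ vanishes unless $N^2\xi\in\Z$. In that case $|m|\le N^2|\xi|$. Second, we may replace $k$ by $n(b)k$ in the definition of $S$ and average over $b$. The characters $b\mapsto\psi(\xi b)$ of $\Z_N$ attached to two frequencies agree exactly when the frequencies differ by an integer. Hence
\[
S=\sum_{\alpha\in N^{-2}\Z/\Z}\ \int_K\Bigl|\sum_{0\ne\xi\in\alpha}c_\xi(k)B(\xi y)e(\xi x)\Bigr|^2dk.
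\]
Apply Cauchy--Schwarz to the inner sum, with weights $|m|^{\pm\eps}$. By Lemma \ref{l:bessel} and $y\gg1/N$, we get
\[
S\ll(NT)^{3\eps}(T^{1/3}+T/y)\sum_\xi|m|^{-\eps}\int_K|c_\xi(k)|^2\,dk.
\]
By Lemma \ref{l:kirillov}, the last sum equals
\[
|\rho|^2\,\|W_\phi\|^2\sum_{m\ne0,\ \gcd(m,N)=1}\frac{|\lambda_f(m)|^2}{|m|^{1+\eps}}.
\]
This is $\ll(NT)^\eps$ by (G1), \eqref{e:norm} and (G2).
\end{proof}

\subsection{Preliminaries on amplification}\label{s:test}
Fix the Haar measure on $\G$ that gives each $G(\Z_p)$ volume $1$ and induces $y^{-2}dx\,dy$ on $\H$. The covolume of $\Gamma$ is then an absolute constant. For a compactly supported continuous function $\kappa$ on $\G$ or on one of its factors, put
\[
R(\kappa)\phi(g)=\int\kappa(h)\phi(gh)\,dh,\qquad\kappa^*(h)=\overline{\kappa(h^{-1})}.
\]
We now choose the three factors of a test function $\kappa=\kappa_N\kappa_\ur\kappa_\infty$.

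\subsubsection*{The primes dividing $N$}
Let $I=[G(\Z_N):K]\ll q^{1+\eps}$. Define $\kappa_N(k)=I\,\overline{\phi(g_zk)}$ for $k\in K$, and $\kappa_N=0$ outside $K$. By the definition of $S$ and by Cauchy--Schwarz,
\begin{equation}\label{e:ram}
R(\kappa_N)\phi(g_z)=S,\qquad|\kappa_N*\kappa_N^*|\le IS\cdot\mathbf 1_K.
\end{equation}

\subsubsection*{The other primes}
For $n\ge1$ prime to $N$, let $\kappa^{(n)}$ be $n^{-1/2}$ times the indicator function of the matrices over $\prod_{p\nmid N}\Z_p$ whose determinant is $n$ times a unit. Then $R(\kappa^{(n)})\phi=\lambda_f(n)\phi$. Taking adjugates shows that $\kappa^{(n)*}(h)=\kappa^{(n)}(nh)$, so the Hecke relations take the form
\begin{equation}\label{e:hecke}
(\kappa^{(m)}*\kappa^{(n)*})(h)=\sum_{r\mid\gcd(m,n)}\kappa^{(mn/r^2)}(nh/r).
\end{equation}

Let $L=Cq^{1/3}T^{1/6}\log(2N)$, where $C$ is a large absolute constant. Let $\mathcal P$ be the set of primes in $[L,2L]$ that do not divide $N$. At most $\log N/\log L$ primes are excluded, so $|\mathcal P|\gg L/\log L$. For $\ell\in\mathcal P$ we have $|\lambda_f(\ell)^2-\lambda_f(\ell^2)|=1$, and hence $|\lambda_f(\ell)|+|\lambda_f(\ell^2)|\ge\frac12$. We can therefore choose $j\in\{1,2\}$ and numbers $x_\ell$ of modulus $1$ such that
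\begin{equation}\label{e:amplifier}
\kappa_\ur=\sum_{\ell\in\mathcal P}x_\ell\,\kappa^{(\ell^j)}\quad\text{acts on $\phi$ by the scalar}\quad\sum_{\ell\in\mathcal P}|\lambda_f(\ell^j)|\gg L^{1-\eps}.
\end{equation}

\subsubsection*{The real place}
We use the customary kernel (compare \cite{IS} and \cite[Lemma 2.1]{Templier}).

\begin{lemma}\label{l:arch}
There is a smooth, compactly supported, bi-$\SO(2)$-invariant function $\kappa_\infty$ that acts on $\phi$ by a scalar $\ge1$ and satisfies $(\kappa_\infty*\kappa_\infty^*)(g)=\omega(\dist(i,gi))$, where $\omega$ is supported in $[0,1]$ and $\omega(r)\ll T(1+Tr)^{-1/2}$.
\end{lemma}

\begin{proof}
Fix an even smooth function $\beta\ge0$ of integral $1$, supported in $[-\frac12,\frac12]$, whose Fourier transform $\hat\beta(\nu)=\int\beta(u)e^{i\nu u}du$ is nonnegative on $\R$. Note that $\hat\beta\ge1$ on $i\R$. Let $\kappa_\infty$ have Selberg transform $\eta(\nu)=\hat\beta(\nu-\Re t)+\hat\beta(\nu+\Re t)$; see \cite[\S1.8]{Iwaniec}. Then $\kappa_\infty=\kappa_\infty^*$ is supported where $\dist(i,gi)\le\frac12$, and it acts on $\phi$ by $\eta(t)\ge1$. The inversion formula and Mehler's integral give
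\begin{align*}
\omega(r)&=\frac1{4\pi}\int_\R\eta(\nu)^2P_{-1/2+i\nu}(\cosh r)\,\nu\tanh(\pi\nu)\,d\nu,\\
P_{-1/2+i\nu}(\cosh r)&=\frac{\sqrt2}\pi\int_0^r\frac{\cos(\nu u)\,du}{\sqrt{\cosh r-\cosh u}}\ll(1+|\nu|r)^{-1/2}.
\end{align*}
For the last bound, use $\cosh r-\cosh u\ge r(r-u)/2$. Estimate the range $u>r-1/|\nu|$ trivially, and the rest by the second mean value theorem. The bound for $\omega$ now follows from the rapid decay of $\hat\beta$.
\end{proof}

\subsection{The amplified pre-trace inequality}
Let $\mathcal M(n)$ be the set of integer matrices of determinant $n$ with $q\mid c$, and put
\[
A(n)=\sum_{\gamma\in\mathcal M(n)}|\omega(\dist(z,\gamma z))|.
\]

\begin{proposition}\label{p:pretrace}
We have
\[
S\ll\frac{q^{1+\eps}}{L^{2-\eps}}\Bigl(L\,A(1)+\frac1L\sum_{m\le4L^2}A(m)+\frac1{L^2}\sum_{m\le4L^2}A(m^2)\Bigr).
\]
\end{proposition}

\begin{proof}
We have $R(\kappa)\phi(g_z)=\int_{\Gamma\bs\G}\sum_{\gamma\in\Gamma}\kappa(g_z^{-1}\gamma h)\phi(h)\,dh$. Cauchy--Schwarz and unfolding give
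\[
|R(\kappa)\phi(g_z)|^2\ll\int_{\Gamma\bs\G}\Bigl|\sum_{\gamma\in\Gamma}\kappa(g_z^{-1}\gamma h)\Bigr|^2dh=\sum_{\gamma\in\Gamma}(\kappa*\kappa^*)(g_z^{-1}\gamma g_z).
\]
The left side is $\gg L^{2-\eps}S^2$ by \eqref{e:ram}, \eqref{e:amplifier} and Lemma \ref{l:arch}. On the right, insert \eqref{e:ram} and \eqref{e:hecke}. If $\gamma\in\Gamma$ lies in $K$ at the primes dividing $N$, and $\kappa^{(mn/r^2)}(n\gamma/r)\ne0$, then $n\gamma/r\in\mathcal M(mn/r^2)$. Therefore
\[
L^{2-\eps}S^2\ll IS\sum_{\ell_1,\ell_2\in\mathcal P}\ \sum_{r\mid\gcd(\ell_1,\ell_2)^j}\frac r{(\ell_1\ell_2)^{j/2}}\,A\Bigl(\frac{(\ell_1\ell_2)^j}{r^2}\Bigr).
\]
Each summand has the form $n^{-1/2}A(n)$. The value $n=1$ occurs $|\mathcal P|\ll L$ times. Every other value is $m$ or $m^2$ with $m=\ell_1\ell_2\in[L^2,4L^2]$, and occurs at most twice. We may assume $S>0$, and dividing by $S$ finishes the proof.
\end{proof}

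\subsection{Conclusion}
It remains to count matrices. Let $\mathcal N(n,\delta)$ be the number of $\gamma\in\mathcal M(n)$ with $\dist(z,\gamma z)\le\delta$.

\begin{lemma}\label{l:count}
For $X\ge1$, $0<\delta\le1$ and $j\in\{1,2\}$,
\[
\sum_{1\le m\le X^{2/j}}\mathcal N(m^j,\delta)\ll(qX)^\eps X^{2/j}\Bigl(1+\delta Xy+\frac{\delta^2X^2}q\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\gamma$ be one of the matrices counted, of determinant $n=m^j\le X^2$. It is determined by its trace together with the polynomial
\[
P(Z)=cZ^2+(d-a)Z-b.
\]
The matrix $g_z^{-1}\gamma g_z$ has lower left entry $cy$ and operator norm at most $\sqrt n\,e^{\delta/2}\le2X$. Also $|P(z)|=2\sqrt n\,y\sinh(\frac12\dist(z,\gamma z))$. Hence
\begin{equation}\label{e:constraints}
|c|\le2X/y,\qquad|a+d|\le4X,\qquad|P(z)|\le2\delta Xy.
\end{equation}

Suppose first that $c=0$. For each $n$, the equation $ad=n$ has $O(X^\eps)$ solutions, and each leaves $O(1+\delta Xy)$ choices for $b$. This contribution is acceptable.

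Now let $c\ne0$. By \eqref{e:reduced}, the successive minima of the lattice $\Z z+\Z$ are at least $q^{-1/2}$, and their product is $\asymp y$. So a disc of radius $\varrho$ contains $O(1+\varrho\sqrt q+\varrho^2/y)$ of its points. There are at most $4X/(qy)$ choices for $c$. For each of them, \eqref{e:constraints} confines $(d-a)z-b$ to a disc of radius $2\delta Xy$. Since $qy\gg1$, the number of possible polynomials $P$ is
\[
\ll\frac X{qy}\bigl(1+\delta Xy\sqrt q+\delta^2X^2y\bigr)\ll X\Bigl(1+\frac{\delta^2X^2}q\Bigr).
\]
There are $O(X)$ choices for the trace, which settles the case $j=1$.

For $j=2$, the discriminant of $P$ is $(a+d-2m)(a+d+2m)\ll X^2$. If it is nonzero, the divisor bound leaves only $O(X^\eps)$ traces for each $P$, which is acceptable.

If the discriminant is zero, then $P(Z)=s(uZ+v)^2$ with integers $s,u,v$, where $u\ne0$ and $1\le|s|\le|c|\ll qX$. Fix $s$ and put $r=\gcd(s,q)$. As $q$ is squarefree and divides $c=su^2$, the number $uz+v$ is a nonzero point of the lattice $\Z(q/r)z+\Z$. By \eqref{e:reduced}, the points of this lattice are at least $r^{-1/2}$ apart. Thus it has $O(r\varrho^2)$ nonzero points of modulus at most $\varrho$, for any $\varrho>0$. By \eqref{e:constraints} we may take $\varrho^2=2\delta Xy/|s|$. The number of such $P$ is therefore
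\[
\ll\delta Xy\sum_{1\le s\ll qX}\frac{\gcd(s,q)}s\ll(qX)^\eps\delta Xy.
\]
Multiplying by the $O(X)$ choices for the trace completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:amp}]
By Lemma \ref{l:arch}, $A(n)\ll\sum_\delta(T/\delta)^{1/2}\mathcal N(n,\delta)$, where $\delta$ runs over the powers of $2$ in $[1/T,1]$. So Lemma \ref{l:count} gives
\[
\sum_{m\le X^{2/j}}A(m^j)\ll(qX)^\eps X^{2/j}\bigl(T+T^{1/2}Xy+T^{1/2}X^2/q\bigr).
\]
Apply this to the three terms of Proposition \ref{p:pretrace}, with $(j,X)=(1,1)$, $(1,2L)$ and $(2,4L^2)$ respectively. We obtain
\[
S\ll(qL)^\eps\Bigl(\frac{qT}L+qT^{1/2}y+T^{1/2}L^2\Bigr).
\]
Since $L\asymp q^{1/3}T^{1/6}\log(2N)$, the first and last terms are $\ll N^\eps q^{2/3}T^{5/6}$. This proves Proposition \ref{p:amp}, and with it Theorems \ref{t:mean} and \ref{t:main}.
\end{proof}

\end{document}
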